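\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\tH}{\tilde H}
\newcommand{\cN}{\mathcal N}
\newcommand{\oo}{\mathbf{o}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\begin{document}
\title{Multi-shell structure and counting formulas for static solutions of the Einstein--Vlasov system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study static, spherically symmetric solutions of the Einstein--Vlasov system generated by the anisotropic polytropic ansatz $(1-E/E_0)_+^k(L-L_0)_+^l$ and its variants. In 2007, Andr\'easson and Rein found numerical evidence that the energy density can have arbitrarily many peaks, which can be separated by vacuum when $L_0>0$. We prove this and determine the asymptotic number of peaks. For every fixed ansatz with $L_0>0$, the numbers of shells, of peaks, and of photon spheres (the last two counted in any fixed ball) are asymptotic to explicit positive multiples of $\e^{-1/(k+l+3)}$ as the central value $\e=e^{\mu(0)}/E_0$ tends to zero. The radii and the compactness of the inner shells obey recurrence formulas which do not depend on the ansatz. For $L_0=0$ and large $l$, we also obtain arbitrarily many peaks and show that the Buchdahl bound $8/9$ is approached, which confirms a second numerical observation of the same authors.
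\end{abstract}
\tableofcontents

\section{Introduction}
We consider a collisionless gas in equilibrium in general relativity. For the metric $-e^{2\mu(r)}d\mathsf t^2+(1-2m(r)/r)^{-1}dr^2+r^2d\Omega^2$ with a regular center, the field equations are
\begin{equation}\label{ev}
m'=4\pi r^2\rho,\qquad \mu'=\frac{m+4\pi r^3p}{r(r-2m)},\qquad m(0)=0.
\end{equation}
The energy density and the radial pressure come from a distribution function $f(r,u,L)\ge0$ through
\[
\rho=\frac{\pi}{r^2}\int_{\mathbb R}\int_0^\infty\langle u\rangle f\,dL\,du,\qquad
p=\frac{\pi}{r^2}\int_{\mathbb R}\int_0^\infty\frac{u^2}{\langle u\rangle}f\,dL\,du,
\]
where $u$ is the radial momentum, $L$ the squared angular momentum, and $\langle u\rangle=\sqrt{1+u^2+L/r^2}$. The Vlasov equation holds whenever $f$ is a function of $L$ and of the particle energy $E=e^\mu\langle u\rangle$. Our subject is the shape of $\rho$ for highly relativistic solutions with the standard ansatz
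\begin{equation}\label{ans}
f=\phi(E/E_0)\,(L-L_0)_+^l .
\end{equation}

Let us recall the known results. Anisotropic static solutions were constructed by Rein \cite{R1,R2}. If $L_0>0$, there is vacuum around the center. The corresponding Newtonian solutions in \cite{R2} are supported in a single shell. Andr\'easson--Rein \cite{AR} discovered numerically that the relativistic solutions are quite different. As the central redshift grows, new peaks of the density appear one after another, and vacuum regions open between the inner ones. Their computations indicate that the number of peaks is unlimited \cite[Section 3.3]{AR}. For $L_0=0$, they observed multiple peaks when $l$ is large, and found evidence that $\sup 2m/r$ comes arbitrarily close to $8/9$ as $l\to\infty$ \cite[Section 4.2]{AR}. See also the review \cite[Section 5.2]{A3}.

The rigorous theory covers the first shell. For polytropes with $L_0>0$, Andr\'easson \cite{A1} proved that the innermost shell closes and becomes thin, and that $2m/r$ tends to $8/9$ at its outer edge. The case $L_0=0$ was left open there. The general bound $2m/r\le8/9$ is proved in \cite{A2}, see also \cite{KS}. Analogous shells of massless particles are constructed in \cite{AFT,A4}. In \cite{A4}, any number of them is obtained by choosing a new ansatz for each shell, while the multi-shell solutions of a single ansatz are studied numerically. More recently, the Israel junction condition has been derived for a single thin layer by Riojas \cite{Ri} and by Andr\'easson--Sarbach; see the account in \cite{ARi}. To our knowledge, it has remained open whether the solutions of \eqref{ev}, \eqref{ans} can have arbitrarily many shells or peaks.

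In this paper, we answer this question affirmatively for every fixed ansatz with $L_0>0$ in the class below. Beyond the numerical prediction, we find the exact growth law for the number of shells, including the constant. We also prove the two observations for $L_0=0$. The main new point is a description of the solution which stays accurate over an unbounded number of shells, from the thin inner ones to those which merge with their neighbors.

\subsection{Setting}
Throughout the paper we assume the following.
\begin{enumerate}
\item[(H)] $k\ge0$, $l>-1/2$, and $L_0\ge0$. Moreover, $\phi(\zeta)=(1-\zeta)^k\varphi(\zeta)$ for $0\le\zeta<1$ and $\phi(\zeta)=0$ for $\zeta\ge1$, where $\varphi$ is positive and real analytic on $[0,1]$.
\end{enumerate}
The choice $\varphi\equiv1$ gives the polytropes computed in \cite{AR}. The King profile $\phi(\zeta)=(e^{1-\zeta}-1)_+$ is another example.

Put $y=e^\mu/E_0$. Then \eqref{ev}, \eqref{ans} is a closed system for $(y,m)$. For each $\e\in(0,1)$, it has a unique solution on $[0,\infty)$ with
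\[
y(0)=\e,
\]
and this solution satisfies $2m<r$; see \cite{R1,R2} and \cite[Section 2]{AR}. If $k<l+3/2$, it has compact support, it is asymptotically flat for $E_0=1/y(\infty)$, and its central redshift $z_c=e^{-\mu(0)}-1$ satisfies $1\le\e(1+z_c)\le3$ (Appendix \ref{app}). Our theorems do not need this restriction on $k$.

A \emph{shell} is a component of $\{r>0:\rho(r)>0\}$, and a \emph{gap} is the closed interval, possibly a point, between two consecutive shells. A \emph{peak} is a local maximum point of $\rho$ at which $\rho>0$. A \emph{photon sphere} is a radius at which $r\mu'=1$, that is, a radius of circular null geodesics.

\subsection{Recurrence formulas and limit profiles}\label{sub:rec}
Starting from $s_1=d_1=1$, we define positive numbers $s_j,\bar s_j,d_j$ by
\begin{equation}\label{rec}
\bar s_j=\frac1{3s_j},\qquad s_{j+1}^2+s_{j+1}\bar s_j+\bar s_j^2=1,\qquad d_{j+1}=\frac{s_{j+1}}{\bar s_j}\,d_j .
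\end{equation}
The first relation is the known junction condition for a static layer with traceless stress \cite{Ri,ARi}. The other two say where the ansatz forces the next layer to appear. We put
\[
a_j=\frac32-\frac1{2s_j^2},\qquad \Lambda=\lim_{j\to\infty}a_j^3d_j^2 .
\]
By Lemma \ref{lem:rec}, $s_j$ decreases to $1/\sqrt3$ and $\Lambda\in(0,\infty)$. (Numerically $\Lambda\approx4.86$; we do not use this value.)

Set $t_j=\log d_j$. The limit profiles are $x_\infty(t)=1$, $w_\infty(t)=t$ for $t\le0$, and
\[
x_\infty(t)=1-(1-\bar s_j^2)e^{t_j-t},\qquad w_\infty(t)=t-t_j-\frac12\log\frac{x_\infty(t)}{\bar s_j^2}
\]
for $t_j<t\le t_{j+1}$. Away from the points $t_j$, they solve
\begin{equation}\label{vac}
\dot w=\frac32-\frac1{2x},\qquad \dot x=1-x .
\end{equation}
The function $s(1-s^2)$ takes the same value at $\bar s_j$ and $s_{j+1}$ and is larger in between. Hence $w_\infty<0$ away from the $t_j$, and
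\[
w_\infty(t_j)=0,\quad x_\infty(t_j-)=s_j^2,\quad x_\infty(t_j+)=\bar s_j^2,\quad \dot w_\infty(t_j-)=a_j .
\]

The shells of large index are governed by an oscillator. We write
\[
\nu=k+l+\frac52>2,\qquad H_*=1-\frac1\nu,\qquad Q(W)=\frac{W_+^\nu}{\nu}-W+H_* .
\]
The function $Q$ is convex, with minimum $Q(1)=0$ and with $Q(0)=H_*$. Let $J(H)$ be the area of $\{(W,V)\in\mathbb R^2: V^2/2+Q(W)\le H\}$ and put
\[
\cN(H)=\int_H^\infty J(s)^{-\frac{2\nu}{2\nu+1}}\,ds .
\]
This is finite for all $H\ge0$ by Lemma \ref{lem:osc}.

\subsection{Outline of the analysis}
We regard the equations as the motion of a particle $w(t)$, $t=\log r$, which bounces on a wall at $w=0$. Each bounce is a shell. At radii comparable to $\e$ the wall is hard, and a compactness argument gives \eqref{rec}. The technique of resolving a blow-up sequence into an infinite chain of concentrating parts linked by a recurrence, and of reading off oscillations from the chain, is used by Naimen \cite{N} for supercritical elliptic equations in discs.

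Compactness controls only finitely many bounces. Further out, the wall softens and the amplitude decreases. We follow this process with an adiabatic invariant, in the classical sense of \cite[Section 52]{Ar}. The rescaled energy is unbounded as $\e\to0$, so we prove the necessary uniform estimates directly. A Sturm type argument then bounds the contribution of the remaining small oscillations.

\subsection{Organization}
Section \ref{sec:main} states the results. Section \ref{sec:pre} contains the reduced equations and elementary lemmas. Section \ref{sec:conc} treats the hard wall limit and Section \ref{sec:count} proves the counting formulas. The letters $c,C$ denote positive constants independent of $\e$, and $X\asymp Y$ means $cY\le X\le CY$.

\section{Main results: Shells, peaks, and photon spheres}\label{sec:main}
\subsection{Concentration estimates}
We first describe each individual shell.
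\begin{theorem}\label{th:1}
Assume (H) with $L_0>0$ and fix $j\in\mathbb N$. For all small $\e$, the solution has more than $j$ shells. The $j$-th shell $(r_j^-,r_j^+)$ from the center satisfies
\[
\frac{r_j^\pm}{\sqrt{L_0}\,\e}\to d_j,\qquad
\frac{2m(r_j^-)}{r_j^-}\to1-s_j^2,\qquad
\frac{2m(r_j^+)}{r_j^+}\to1-\bar s_j^2
\]
as $\e\to0$. It contains exactly one peak and one photon sphere, and the following gap contains exactly one photon sphere.
\end{theorem}
The limits do not depend on $k$, $l$, $L_0$, or $\varphi$. The first values are
\[
d_j=1,\ 2.372,\ 4.053,\ 5.997,\dots,\qquad 1-\bar s_j^2=\tfrac89,\ 0.822,\ 0.786,\ 0.763,\dots
\]
The limits for $j=1$ are those of \cite{A1}. As $j\to\infty$, we have $d_j\asymp j^{3/2}$, and $2m/r$ oscillates around $2/3$ with amplitude of order $1/j$.

\subsection{Counting formulas}
Let $N_{\rm sh}(\e)$ be the total number of shells. Let $N_{\rm pk}(\e,R)$ and $N_{\rm ph}(\e,R)$ be the numbers of peaks and photon spheres in $(0,R]$. Define
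\begin{gather*}
\gamma=3\cdot2^{l+7/2}\pi^{5/2}\,\frac{\Gamma(k+1)\Gamma(l+1)}{\Gamma(\nu)}\,\varphi(1)L_0^{l+1},\\
A=\frac{\sqrt3(\nu-1)}{2\nu+1}\left(\frac{9\sqrt3\,\gamma}{2\Lambda}\right)^{\frac1{2\nu+1}} .
\end{gather*}
The following is our main theorem.
\begin{theorem}\label{th:2}
Assume (H) with $L_0>0$. Then, for every $R>0$,
\begin{align*}
\lim_{\e\to0}\e^{\frac1{k+l+3}}N_{\rm sh}(\e)&=A\,\cN(H_*),\\
\lim_{\e\to0}\e^{\frac1{k+l+3}}N_{\rm pk}(\e,R)&=A\,\cN(0),\\
\lim_{\e\to0}\e^{\frac1{k+l+3}}N_{\rm ph}(\e,R)&=2A\,\cN(0).
\end{align*}
\end{theorem}
\begin{remark}
The ratio of shells to peaks tends to $\cN(H_*)/\cN(0)\in(0,1)$, which depends only on $k+l$. This accounts for the observation in \cite{AR} that only some of the peaks are separated by vacuum.
\end{remark}
\begin{corollary}\label{cor}
Assume (H) with $L_0>0$.
\begin{enumerate}
\item[(i)] If $k<l+3/2$, the single ansatz \eqref{ans} generates asymptotically flat solutions with a regular center and compact support for which $N_{\rm sh}\asymp z_c^{1/(k+l+3)}$ as $z_c\to\infty$.
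\item[(ii)] For every $N\in\mathbb N$, there is an asymptotically flat solution with a regular center and exactly $N$ shells, on all of which $f$ is given by \eqref{ans} with the same $E_0$.
\end{enumerate}
\end{corollary}

\subsection{Solutions without a vacuum core}
If $L_0=0$, the support is connected. The same limit profile nevertheless appears when the anisotropy is large.
\begin{theorem}\label{th:3}
Let $L_0=0$ and fix $\phi$ as in (H), $j\in\mathbb N$, and $\delta>0$. There is $l_0$ with the following property. For every $l\ge l_0$ there is $\e_l>0$ such that, for $0<\e<\e_l$, the solution has at least $j$ peaks and
\[
\frac89-\delta<\sup_{r>0}\frac{2m(r)}r\le\frac89 .
\]
\end{theorem}

\section{Preliminaries}\label{sec:pre}
\subsection{Properties of the matter terms}
We use the variables
\[
t=\log r,\qquad x=1-\frac{2m}r,\qquad w=-\log y-\frac12\log\Big(1+\frac{L_0}{r^2}\Big),\qquad v=\dot w,
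\]
where the dot means $d/dt$. The variable $w$ is the one used in \cite{A1}. With the beta function $B$ and $c_l=2\pi B(3/2,l+1)$, put
\[
G(w)=c_l\,e^w\int_0^1\phi(\zeta)(\zeta^2e^{2w}-1)_+^{l+3/2}d\zeta .
\]
Then
\begin{equation}\label{Gp}
G'-G=(2l+3)c_l\,e^{3w}\int_0^1\phi(\zeta)\zeta^2(\zeta^2e^{2w}-1)_+^{l+1/2}d\zeta .
\end{equation}
Taking $(E/E_0,u)$ as integration variables in the definitions of $p$ and $\rho$, as in \cite[(2.16)--(2.18)]{AR}, we get
\[
8\pi r^2p=P(t,w):=8\pi r^{-2}(L_0+r^2)^{l+2}G(w),\qquad 8\pi r^2\rho=P_w-P .
\]
In particular, the shells are the components of $\{w>0\}$.
\begin{lemma}\label{lem:G}
$G\in C^2(\mathbb R)$ and $G=0$ on $(-\infty,0]$. The function $w^{-\nu}G(w)$ extends to a positive real analytic function on $[0,\infty)$, with value
\[
G_0=2^{l+3/2}\pi^{3/2}\varphi(1)\Gamma(k+1)\Gamma(l+1)/\Gamma(\nu+1)
\]
at $0$. On $(0,\infty)$, we have $G'\ge(2l+4)G$ and $G''>G'$. As $w\to\infty$, $e^{-(2l+4)w}G$ has a limit $G_\infty\in(0,\infty)$ and $G'/G\to2l+4$.
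\end{lemma}
\begin{proof}
For $w>0$, the substitution $\zeta=e^{-(1-s)w}$ gives
\[
G(w)=c_lw^\nu\int_0^1(1-s)^ks^{l+3/2}\Phi(s,w)\,ds,
\]
where $\Phi$ is positive and analytic on $[0,1]\times[0,\infty)$ and $\Phi(s,0)=2^{l+3/2}\varphi(1)$. Since $\nu>2$, this proves the regularity claims and the value of $G_0$. By \eqref{Gp}, we have $G'-G\ge(2l+3)G$ and $(G'-G)'\ge3(G'-G)>0$. The limits at infinity follow by dominated convergence.
\end{proof}
Note that $\gamma=12\pi\nu G_0L_0^{l+1}$.

\subsection{Identities}
Put
\[
\sigma=\frac{L_0}{L_0+r^2},\qquad \ka=\sigma+\frac12,\qquad \beta=-2+(2l+4)(1-\sigma),
\]
so that $P_t=\beta P$ and $v=\sigma-r\mu'$. The equations \eqref{ev} become
\begin{equation}\label{sys}
\dot w=\ka-\frac{1+P}{2x},\qquad \dot x=1-x+P-P_w .
\end{equation}
Let $U=\log(1+P)$. Logarithmic differentiation of $\ka-v=(1+P)/(2x)$, together with $\dot x/x=2(\ka-v)(1-U_w)-1$, gives
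\begin{equation}\label{vdot}
\dot v=F(t,w,v):=\dot\ka+(\ka-v)\{2\ka-1-2v-(2\ka-v)U_w-U_t\}.
\end{equation}
The term $U_w$ is large inside a thin shell. To remove it, we introduce
\begin{equation}\label{K}
K=\Psi(\ka,v)+U=\log\frac{(2\ka x+1+P)^2}{8\ka x},\quad
\Psi=\log\Big(1+\frac{v^2}{4\ka(\ka-v)}\Big).
\end{equation}
Since $\Psi_v=v/((\ka-v)(2\ka-v))$ and $\Psi_v+\Psi_\ka=v/(\ka(2\ka-v))$, we obtain
\begin{equation}\label{Kdot}
\dot K=bv-\frac{(2-b)v^2-2(\ka-v)U_t}{2\ka-v},\qquad b:=\frac{2\ka-1+\dot\ka/\ka}{2\ka}.
\end{equation}
The identities \eqref{vdot}--\eqref{Kdot} hold for any system of the form \eqref{sys} with $\ka>0$. For our $\ka$, we have $\dot\sigma=-2\sigma(1-\sigma)$, and \eqref{vdot} reads
\begin{equation}\label{vdot2}
\dot v=\sigma(4\sigma-1)-(4\ka-1-2v)v-(\ka-v)\{(2\ka-v)U_w+U_t\}.
\end{equation}

The next bound is known \cite{A2,KS}. We include a short proof along the lines of \cite{KS}.
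\begin{lemma}\label{lem:B}
We have $1/9\le x\le1$ and $0\le P\le1/3$. In particular, $|v|\le C$.
\end{lemma}
\begin{proof}
Let $D=(3x+1+P)^2/x$, which tends to $16$ as $r\to0$. By \eqref{sys} and $P_w\ge(2l+4)P$,
\begin{align*}
x(3x+1+P)\frac{\dot D}{D}&=(3x-1-P)(1+P-x)+2x\{\beta P-(1-\sigma)P_w\}\\
&\le4x-3x^2-(1+P)^2 .
\end{align*}
If $D>16$, then $1+P>4\sqrt x-3x>0$, so the right side is less than $-12x(1-\sqrt x)^2\le0$. Hence $D\le16$ everywhere. This means $0\le P\le4\sqrt x-3x-1$, which gives the claim.
\end{proof}

Photon spheres are the zeros of $q_{\rm ph}=v-\psi_{\rm ph}$, where $\psi_{\rm ph}=\sigma-1$. By \eqref{vdot},
\begin{equation}\label{ph}
\dot q_{\rm ph}=3\quad\text{wherever }q_{\rm ph}=0\text{ and }w\le0 .
\end{equation}
For the peaks, let $\theta=1/(\nu-1)$ and $g=(G'-G)/(G''-G')$. By Lemma \ref{lem:G}, $g$ is analytic on $[0,\infty)$, positive on $(0,\infty)$, and $g(w)=\theta w+O(w^2)$. We set $g=0$ for $w<0$. In the shells,
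\begin{equation}\label{pk}
\frac{d}{dt}\log\rho=\frac{q_{\rm pk}}{g(w)},\qquad q_{\rm pk}=v-\psi_{\rm pk},\quad \psi_{\rm pk}=(2-\beta)g(w).
\end{equation}
Below, $q=v-\psi$ stands for either $q_{\rm ph}$ or $q_{\rm pk}$.

\subsection{Notes on the recurrence formulas and the oscillator}
\begin{lemma}\label{lem:rec}
The sequence $s_j$ decreases to $1/\sqrt3$, $ja_j\to9/4$, and the limit $\Lambda$ exists in $(0,\infty)$. In particular, $d_j$ is increasing and $d_j\asymp j^{3/2}$.
\end{lemma}
\begin{proof}
If $s_j>1/\sqrt3$, then $\bar s_j<1/\sqrt3$, and so $s_{j+1}>1/\sqrt3$. Moreover, \eqref{rec} gives
\[
(s_j-s_{j+1})(s_j+s_{j+1}+\bar s_j)=(s_j-\bar s_j)^2 .
\]
Thus $\alpha_j=\sqrt3s_j-1$ decreases to $0$, and $\alpha_{j+1}=\alpha_j-\frac43\alpha_j^2+O(\alpha_j^3)$. Hence $1/\alpha_{j+1}-1/\alpha_j\to4/3$ and $j\alpha_j\to3/4$. Since $d_{j+1}/d_j=(1+\alpha_j)(1+\alpha_{j+1})$, the ratio of consecutive terms of $\alpha_j^3d_j^2$ is $1+O(j^{-2})$. Finally, $a_j=3\alpha_j+O(\alpha_j^2)$.
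\end{proof}
Let $W_-(H)<1<W_+(H)$ be the solutions of $Q(W)=H>0$, and put
\[
J_\pm=\Big|\int_1^{W_\pm}\sqrt{2(H-Q)}\,dW\Big|,\qquad T_\pm=\Big|\int_1^{W_\pm}\frac{dW}{\sqrt{2(H-Q)}}\Big| .
\]
Then $J=2(J_++J_-)$ and $T:=J'=2(T_++T_-)$.
\begin{lemma}\label{lem:osc}
On $(0,\infty)$, we have $T\asymp\sqrt{1+H}$, $J\asymp H\sqrt{1+H}$, $|HT_\pm'|\le CT_\pm$, and $|HJ_\pm'|\le CJ_\pm$. Moreover, $J(H)\sim\frac23(2H)^{3/2}$ as $H\to\infty$.
\end{lemma}
\begin{proof}
We can write
\[
T_\pm=H^{\frac12}\int_0^1\frac{|W_\pm'(Hs)|}{\sqrt{2(1-s)}}\,ds,\qquad
J_\pm=H^{\frac32}\int_0^1|W_\pm'(Hs)|\sqrt{2(1-s)}\,ds .
\]
The function $H|W_\pm''/W_\pm'|=(QQ''/Q'^2)(W_\pm)$ is bounded, which gives the derivative estimates. The other claims follow because $|W_\pm'|\asymp H^{-1/2}$ near $0$, while $W_+'\to0$ and $W_-'\to-1$ at infinity.
\end{proof}

\section{Concentration estimates}\label{sec:conc}
\subsection{Proof of Theorem \ref{th:1}}
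We state the hard wall limit in a form which also applies to Theorem \ref{th:3}. Let $K_\infty=\log\{(3x_\infty+1)^2/(12x_\infty)\}$. This function is continuous because $s_j\bar s_j=1/3$, and
\begin{equation}\label{Kinf}
K_\infty(t_j)=\log\Big(1+\frac{a_j^2}{9-6a_j}\Big)>0 .
\end{equation}
\begin{lemma}\label{lem:wall}
Let $(w_n,x_n)$ solve systems of the form \eqref{sys} on $\mathbb R$, with $C^2$ coefficients $\ka_n(t)>0$ and $P_n(t,w)\ge0$ such that $\partial_wP_n\ge0$. Suppose $1/9\le x_n\le1$ and $P_n(t,w_n(t))\le1/3$. Assume that, as $n\to\infty$,
\begin{enumerate}
\item[(a)] $\ka_n\to3/2$ in $C^1_{\rm loc}(\mathbb R)$;
\item[(b)] $P_n+\partial_wP_n\to0$ locally uniformly in $\{w<0\}$, and $P_n\to\infty$ locally uniformly in $\{w>0\}$;
\item[(c)] along the solutions, $|\partial_tP_n|\le CP_n$ and $P_n\le o(1)\,\partial_wP_n$, locally uniformly in $t$;
\item[(d)] $w_n(t)\to t$ for every $t<0$.
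\end{enumerate}
Then $w_n\to w_\infty$ and $K_n\to K_\infty$ locally uniformly on $\mathbb R$, and $x_n\to x_\infty$ locally uniformly away from the points $t_j$.
\end{lemma}
\begin{proof}
We have $\ka_n-v_n\in[1/2,6]$. By (a), (c), and \eqref{Kdot}, the functions $w_n$ and $K_n$ are locally equi-Lipschitz. Along a subsequence, they converge locally uniformly to functions $w$ and $K$. Since $P_n\le1/3$ along the solutions, (b) gives $w\le0$.

Integrating the second equation of \eqref{sys}, we see that $\partial_wP_n$ is bounded in $L^1_{\rm loc}$ along the solutions. Hence $x_n$ is bounded in $BV_{\rm loc}$, and $P_n\to0$ in $L^1_{\rm loc}$ by (c). Along a further subsequence, $x_n\to x$ and $P_n\to0$ almost everywhere. Therefore
\begin{equation}\label{ae}
\dot w=\frac32-\frac1{2x},\qquad K=\Psi\Big(\frac32,\dot w\Big)=\log\frac{(3x+1)^2}{12x}\qquad\text{a.e.}
\end{equation}
On the open set $\{w<0\}$, (b) shows that $x_n$ converges locally uniformly and that \eqref{vac} and \eqref{ae} hold everywhere.

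By (d), $w=w_\infty$ on $(-\infty,t_1]$. Suppose $w=w_\infty$ on $(-\infty,t_j]$. Then $K(t_j)=K_\infty(t_j)>0$, so $K>0$ on some interval $[t_j,t_j+\tau]$. Assume $w$ has a zero $t'\in(t_j,t_j+\tau]$. Then either $w\equiv0$ on $[t_j,t']$, or $w$ has a negative interior minimum there. In both cases, \eqref{ae} gives a point with $K=0$, a contradiction. Thus $w<0$ on $(t_j,t_j+\tau]$, and \eqref{vac} implies $x(t_j+)\le1/3$. Since $K$ is continuous, $x(t_j+)=\bar s_j^2$. Solving \eqref{vac}, we get $w=w_\infty$ up to $t_{j+1}$.

As $t_j\to\infty$, the limit is identified on $\mathbb R$, and so the whole sequence converges.
\end{proof}
\begin{proof}[Proof of Theorem \ref{th:1}]
Take any sequence $\e\to0$ and translate $t$ so that $r=\sqrt{L_0}\,\e e^t$. Then (a) holds, and (b) follows from
\[
P=8\pi L_0^{l+1}\e^{-2}e^{-2t}(1+\e^2e^{2t})^{l+2}G(w).
\]
By Lemma \ref{lem:B}, $w_+\to0$ locally uniformly. As $P/P_w=O(w)$ for small $w>0$, (c) follows. For $t<0$ there is vacuum and $w=t-\frac12\log(1+\e^2e^{2t})$, which gives (d). Hence Lemma \ref{lem:wall} applies.

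Fix small neighborhoods of $t_1,\dots,t_{j+1}$. For small $\e$, there is vacuum between them and to the left of the first. Each neighborhood contains matter, since $x$ drops across it while $x$ is nondecreasing in vacuum. Moreover, $K\ge c>0$ there. A gap contains a minimum point of $w$, where $v=U=0$ and so $K=0$. Thus each neighborhood contains exactly one shell. The neighborhoods are arbitrary and $\dot x=1-x$ in vacuum, so the three limits follow.

On the closure of the $j$-th shell, $\psi\to0$ uniformly and $\frac d{dt}\psi$ is bounded. At a zero of $q$ there, we have $v\to0$ and so $U\ge c$. Then $U_w\to\infty$ by (c), and $\dot q\to-\infty$ by \eqref{vdot}. Hence $q$ has at most one zero there. It is positive at the inner edge and negative at the outer edge, so it has exactly one. This gives one photon sphere and, by \eqref{pk}, one peak. In the following gap, $q_{\rm ph}$ changes sign, and it has only one zero by \eqref{ph}.
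\end{proof}

\subsection{Proof of Theorem \ref{th:3}}
\begin{proof}[Proof of Theorem \ref{th:3}]
Write $n=2l+4$. By Lemma \ref{lem:G}, we can choose $\e_l\le e^{-l}$ so that
\[
\frac12\le\frac{G(w)}{G_\infty e^{nw}}\le2,\qquad \Big|\frac{G'(w)}{G(w)}-n\Big|\le1\qquad\text{for }w\ge\frac12\log\frac1{\e_l}.
\]
It suffices to prove the conclusions eventually along any sequence with $l\to\infty$ and $\e<\e_l$. Translate $t$ so that $r=r_\e e^t$, where $8\pi G_\infty r_\e^{n-2}=\e^n$, and put $\hat w=w+t+\log\e$. Then $(\hat w,x)$ solves \eqref{sys} with $\ka=3/2$ and
\[
\hat P(t,\hat w)=G_\infty^{-1}\e^ne^{(n-2)t}\,G(\hat w-t-\log\e).
\]
On any compact set in the $(t,\hat w)$-plane and for large $l$,
\[
\tfrac12\le e^{2t-n\hat w}\hat P\le2,\qquad |\hat P_{\hat w}/\hat P-n|\le1,\qquad |\hat P_t|\le3\hat P .
\]
Along the solution, $w\le\log(1/\e)$. Since $G$ and $G'$ are increasing, $P+P_w\le Cne^{(n-2)t}$ for all $t$, with $C$ independent of $l$. Integrating \eqref{sys} from $t=-\infty$ and using $x\ge1/9$, we obtain a bound of the same form for $1-x$, and then for $|\hat w-t|$. This gives (d). As $\dot{\hat w}$ is bounded, $\hat w$ is locally bounded, and (a)--(c) follow from the estimates above.

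By Lemma \ref{lem:wall}, $x\to x_\infty$ away from the $t_i$. Since $x_\infty(0+)=1/9$, the lower bound for $\sup2m/r$ follows. The upper bound is Lemma \ref{lem:B}.

Now choose $\tau_0<0$ and $\tau_i\in(t_i,t_{i+1})$ for $1\le i\le j$. At these points, $8\pi r_\e^2\rho=e^{-2t}(P_w-P)\to0$. On the other hand,
\[
\int_{\tau_{i-1}}^{\tau_i}8\pi r_\e^2\rho\,e^{3t}dt=\Big[e^t(1-x)\Big]_{\tau_{i-1}}^{\tau_i}\to d_i(s_i^2-\bar s_i^2)>0 .
\]
Hence $\rho$ has a positive interior maximum on each of these $j$ intervals.
\end{proof}

\section{Oscillation estimates and counting formulas}\label{sec:count}
In this section, $L_0>0$ and $t=\log r$.

\subsection{The adiabatic invariant}
Define $h(t)>0$ by $r^2=\gamma L_0h^{2\nu-2}$, so that $\dot h=\theta h$. We put
\[
W=\frac w{h^2},\qquad V=\frac v{\sqrt3\,h},\qquad H=\frac{V^2}2+Q(W),\qquad \eta=h\sqrt{1+H}.
\]
Our small parameter is $\eta$. No upper bound on $H$ is assumed. With $b$ as in \eqref{Kdot}, we also put
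\[
\tH=H_*+\frac3{2h^2}(K-bw)-\frac{2\theta}{3h^2}\,wv,\qquad \omega=2+3\theta=(2\nu+1)\theta .
\]
\begin{lemma}\label{lem:H}
Wherever $\eta$ is sufficiently small, we have
\begin{align}
\dot v&=-3Q'(W)+O\big(\eta(1+|Q'(W)|)\big),\label{e1}\\
\tH&=H+O(\eta(1+H)),\label{e2}\\
\frac{d\tH}{dt}&=-\omega V^2+O(\eta(1+H)).\label{e3}
\end{align}
\end{lemma}
\begin{proof}
Since $V^2+|W|+W_+^\nu\le C(1+H)$ and $\nu>2$, we have $|v|\le C\eta$ and $|w|+h^2W_+^\nu+r^2\le C\eta^2$. Thus $\ka-3/2$, $b-2/3$, $\dot b$, and $\beta+2$ are $O(\eta^2)$. By Lemma \ref{lem:G} and the choice of $h$, up to factors $1+O(\eta^2)$,
\begin{equation}\label{U}
P=U=\frac2{3\nu}h^2W_+^\nu,\qquad U_w=\frac23W_+^{\nu-1},\qquad U_t=-2U .
\end{equation}
Now \eqref{e1} follows from \eqref{vdot2}, and \eqref{e2} follows from $K=v^2/9+U+O(\eta^3)$. Next, \eqref{Kdot} and \eqref{e1} give
\begin{align*}
\frac32\frac d{dt}(K-bw)&=-h^2\Big(2V^2+\frac2\nu W_+^\nu\Big)+O(\eta^3),\\
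\frac d{dt}(wv)&=3h^2(V^2+W-W_+^\nu)+O(\eta^3).
\end{align*}
Hence, up to an error $O(\eta^3/h^2)=O(\eta(1+H))$,
\[
\frac{d\tH}{dt}=-2V^2-\frac2\nu W_+^\nu-2\theta(V^2+W-W_+^\nu)-2\theta\Big(\frac{V^2}2+\frac{W_+^\nu}\nu-W\Big).
\]
The terms in $W$ cancel, and so do those in $W_+^\nu$ because $\theta(1-1/\nu)=1/\nu$. This proves \eqref{e3}.
\end{proof}

We next follow one half of an oscillation and show that
\[
I=h^{2\nu+1}J(\tH)
\]
is almost conserved. For $h,H,\tH,\eta$, and $I$, a subscript $i$ denotes the value at $\tau_i$.
\begin{lemma}\label{lem:half}
For each $\delta\in(0,1)$, there is $\bar\eta_\delta>0$ with the following property. Suppose $v(\tau_0)=0$, $\tH_0\ge\delta$, and $\eta_0\le\bar\eta_\delta$. Then $v$ has a next zero $\tau_1$. One of $\tau_0,\tau_1$ is a nondegenerate maximum of $w$ with $W>1$, and the other is a nondegenerate minimum with $W<1$. On $[\tau_0,\tau_1]$, the ratios $h/h_0$ and $H/\tH_0$ are $1+O(\eta_0)$. Moreover,
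\begin{align}
\tau_1-\tau_0&=\frac{h_0T(\tH_0)}{2\sqrt3}(1+O(\eta_0))\asymp\eta_0,\label{h1}\\
\tH_0-\tH_1&=\frac{\omega h_0J(\tH_0)}{2\sqrt3}(1+O(\eta_0)),\label{h2}\\
\log(I_1/I_0)&=O(\eta_0^2).\label{h3}
\end{align}
The constants depend on $\delta$ but not on $\tH_0$.
\end{lemma}
\begin{proof}
We work on $[\tau_0,\tau_0+M\eta_0]$. The constant $M=M(\delta)$ is fixed below, and then $\bar\eta_\delta$ is taken small. By \eqref{e2}, \eqref{e3}, and a continuity argument, $h/h_0$ and $H/\tH_0$ are $1+O(\eta_0)$ on this interval. Put $Z=w/h_0^2$ and $\xi=\sqrt3(t-\tau_0)/h_0$. By \eqref{e1},
\begin{equation}\label{Z}
\begin{gathered}
Z_{\xi\xi}=-Q'(Z)+O\big(\eta_0(1+|Q'(Z)|)\big),\\
\tfrac12Z_\xi^2+Q(Z)=\tH_0(1+O(\eta_0)).
\end{gathered}
\end{equation}

Consider any zero of $Z_\xi$, and let $Z_*$ be the value of $Z$ there. Since $Q(Z_*)\ge\delta/2$, we have $|Q'(Z_*)|\ge c$. So the zero is simple, and $Z$ moves towards $1$ in both time directions. As long as $Z$ moves monotonically between $Z_*$ and $1$, integration of \eqref{Z} gives
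\[
\tfrac12Z_\xi^2=(1+O(\eta_0))\big(Q(Z_*)-Q(Z)\big)+O(\eta_0|Z_*-Z|).
\]
By convexity,
\[
Q(Z_*)-Q(Z)\ge\frac{Q(Z_*)}{|Z_*-1|}|Z_*-Z|\ge c|Z_*-Z|,
\]
so the last error term can be absorbed into the first. In particular, $Z_\xi$ does not vanish again before $Z=1$. By Lemma \ref{lem:osc}, the arc from $Z_*$ to $1$ satisfies
\begin{equation}\label{quarter}
\int d\xi=T_\pm(\tH_0)(1+O(\eta_0)),\qquad \int Z_\xi^2\,d\xi=J_\pm(\tH_0)(1+O(\eta_0)),
\end{equation}
where $\pm$ is the sign of $Z_*-1$.

We apply this at $\xi=0$. After passing $1$, $Z$ moves away from $1$ until $Z_\xi$ vanishes. In $\{Q\le\tH_0/2\}$, an interval of length at most $C\tH_0$, its speed is at least $c\tH_0^{1/2}$. Outside this interval, its speed is at most $C\tH_0^{1/2}$ and decreases at a rate at least $c$. Thus the next zero occurs at some $\xi\le C\tH_0^{1/2}$, that is, $\tau_1-\tau_0\le C\eta_0$. This constant $C$ is independent of $M$ once $\eta_0$ is small, so we can fix $M>C$.

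Applying \eqref{quarter} forwards from $\tau_0$ and backwards from $\tau_1$, we get \eqref{h1} and
\[
\int_{\tau_0}^{\tau_1}V^2dt=\frac{h_0J(\tH_0)}{2\sqrt3}(1+O(\eta_0))\asymp\eta_0\tH_0 .
\]
The error in \eqref{e3} integrates to $O(\eta_0^2\tH_0)$, which proves \eqref{h2}. Finally, $J'=T$ and Lemma \ref{lem:osc} give
\[
\log\frac{I_1}{I_0}=\omega(\tau_1-\tau_0)-\frac{T(\tH_0)}{J(\tH_0)}(\tH_0-\tH_1)(1+O(\eta_0))=O(\eta_0^2).\qedhere
\]
\end{proof}

We now match this with Theorem \ref{th:1}. Fix $\delta\in(0,H_*/4)$, take $j$ large, and then take $\e$ small. The symbol $\oo$ denotes any quantity with $\lim_{j\to\infty}\limsup_{\e\to0}|\oo|=0$ for fixed $\delta$, uniformly in the index $i$ below. Define $h_\e$ by
\begin{equation}\label{he}
h_\e^{2\nu+1}=\frac{2\Lambda\e^2}{9\sqrt3\,\gamma},\qquad\text{so that}\qquad
S_\e:=\frac{\sqrt3}{\omega h_\e}=A\,\e^{-\frac1{k+l+3}} .
\end{equation}
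Let $\tau_0$ be a maximum point of $w$ in the $j$-th shell, and let $\tau_1<\tau_2<\cdots$ be the subsequent zeros of $v$.
\begin{lemma}\label{lem:ad}
There is a first index $i_*$ with $\tH_{i_*}<\delta$. Lemma \ref{lem:half} applies at $\tau_i$ for every $i<i_*$, and $\eta=\oo$ on $[\tau_0,\tau_{i_*}]$. For $0\le i\le i_*$,
\begin{equation}\label{count}
I_i=h_\e^{2\nu+1}(1+\oo),\qquad \frac i2=S_\e\big(\cN(\tH_i)+\oo\big).
\end{equation}
Moreover, $\tH_{i_*}=\delta+\oo$.
\end{lemma}
\begin{proof}
At $\tau_0$ we have $v=0$, and $w,h\to0$ as $\e\to0$. Lemma \ref{lem:wall} and \eqref{Kinf} give $P\to a_j^2/(9-6a_j)$ there. By Lemma \ref{lem:G}, $h^2W^\nu/\nu=\frac32P(1+o(1))$. Hence
\[
H_0\to\infty,\qquad \lim_{\e\to0}\eta_0^2=\lim_{\e\to0}h_0^2H_0=\frac{a_j^2}{6-4a_j}.
\]
So $\eta_0=\oo$. By Theorem \ref{th:1}, \eqref{e2}, and Lemmas \ref{lem:rec} and \ref{lem:osc},
\[
I_0=h_0^{2\nu-2}\cdot h_0^3J(\tH_0)=\frac{d_j^2\e^2}\gamma\cdot\frac23\Big(\frac{a_j^2}3\Big)^{3/2}(1+\oo)=h_\e^{2\nu+1}(1+\oo).
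\]

Suppose that $\tH_i\ge\delta$, $\eta_i\le\bar\eta_\delta$, and $I_i/I_0\in[1/2,2]$ for all $i\le n$. For these indices, $\eta_i^3\asymp h_i^3J(\tH_i)=\gamma L_0I_ie^{-2\tau_i}$, and so
\[
\eta_i\le C\eta_0e^{-\frac23(\tau_i-\tau_0)} .
\]
By \eqref{h1} and \eqref{h3},
\[
\Big|\log\frac{I_{n+1}}{I_0}\Big|\le C\sum_{i\le n}\eta_i^2\le C\sum_{i\le n}\eta_i(\tau_{i+1}-\tau_i)\le C\eta_0 .
\]
Also $\eta_{n+1}\le2\eta_n\le C\eta_0$. The constants do not depend on $n$. Since $\eta_0=\oo$, the induction continues as long as $\tH_i\ge\delta$. It must stop, because $h_i^{2\nu+1}\le2I_0/J(\delta)$ while $\tau_{i+1}-\tau_i\ge ch_0$. This proves all claims except the second formula in \eqref{count}.

For that formula, we insert $h_i=(I_i/J(\tH_i))^{1/(2\nu+1)}$ in \eqref{h2}. Since $\tH_{i+1}/\tH_i=1+\oo$, we get
\[
\cN(\tH_{i+1})-\cN(\tH_i)=\frac{\omega h_\e}{2\sqrt3}(1+\oo)=\frac{1+\oo}{2S_\e}.
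\]
We sum over $i$ and use that $\cN$ is bounded and $\cN(\tH_0)\to0$ as $\e\to0$.
\end{proof}
\begin{lemma}\label{lem:main}
In $[\tau_0,\tau_{i_*}]$, the numbers of gaps, peaks, and photon spheres are, respectively,
\[
S_\e(\cN(H_*)+\oo),\qquad S_\e(\cN(\delta)+\oo),\qquad 2S_\e(\cN(\delta)+\oo).
\]
\end{lemma}
\begin{proof}
All maxima of $w$ in this interval are positive. So the gaps correspond to the minima with $w\le0$, that is, to the odd $i$ with $H_i\ge H_*$. Since $H_i=\tH_i(1+\oo)$, the first claim follows from \eqref{count}.

On this interval, $|\psi|\le C\eta^2$, and $t\mapsto\psi(t,w(t))$ is Lipschitz with derivative $O(\eta)$. Outside the set $X=\{|v|<\eta^{3/2}\}$, the functions $v$ and $q$ therefore have the same nonzero sign. On $X$, we have $V^2\le\eta(1+H)$ and so $Q(W)\ge\delta/4$. By \eqref{e1}, $|\dot v|\ge c$ there, and $\dot v$ has the sign of $1-W$. Thus $v$ and $q$ are strictly monotone, in the same direction, on each component of $X$. Except for the two components at the ends, their zeros correspond one to one.

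It follows that $q$ has $i_*+O(1)$ zeros, and it decreases through $i_*/2+O(1)$ of them. At the latter zeros $W>1$, so for $q=q_{\rm pk}$ they are exactly the peaks, by \eqref{pk}. Now use \eqref{count} with $i=i_*$.
\end{proof}

\subsection{Proof of Theorem \ref{th:2}}
It remains to bound the contribution of $t\ge\tau_{i_*}$.
\begin{lemma}\label{lem:small}
There are $r_0,C>0$, independent of $\delta$, $j$, and $\e$, with the following property. On $[\tau_{i_*},\log r_0]$ we have $H\le H_*/2$, there is no gap, and $q$ has at most $C/h_{i_*}$ zeros.
\end{lemma}
\begin{proof}
Let $r_0$ be small. As long as $H\le1$ and $r\le r_0$, \eqref{e3} gives $d\tH/dt\le Ch$. Integrating and using \eqref{e2}, we get $H\le\delta+Ch\le H_*/2$. So this bound holds on the whole interval, and $W$ stays in a fixed compact subset of $(0,\infty)$. In particular, there is no gap.

We now have $w\asymp h^2$, $v=O(h)$, and $U_w\asymp1$. By Lemma \ref{lem:G},
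\[
U_{ww}=\frac{U_w}{\theta w}(1+O(h^2)),\quad U_{tw}=-2U_w+O(h^2),\quad U_t,U_{tt}=O(h^2).
\]
Hence the function $F$ in \eqref{vdot} satisfies
\[
F_v=O(1),\qquad F_w=-\frac{9U_w}{2\theta w}(1+O(h)),\qquad F_t=9U_w+O(h).
\]
Along the solution, $\frac d{dt}\psi=O(h)$ and $\frac{d^2}{dt^2}\psi=\psi_w\dot v+O(h)$. Differentiating \eqref{vdot}, we obtain
\[
\ddot q=(F_v-\psi_w)\dot q+F_wq+Y,\qquad Y=\frac92U_w\Big(2-\frac\psi{\theta w}\Big)+O(h).
\]
Here $\psi_{\rm ph}/(\theta w)=O(h^{2\nu-4})$ and $\psi_{\rm pk}/(\theta w)=4+O(h^2)$. So for small $r_0$, $Y$ has a strict constant sign in both cases. Replacing $q$ by $-q$ if necessary, we may assume $Y>0$.

At a double zero of $q$, we have $\ddot q>0$. Thus every interior zero is an endpoint of a component of $\{q>0\}$. On such a component $(t',t'')$ with $q(t')=q(t'')=0$,
\[
\int_{t'}^{t''}\dot q^2=-\int_{t'}^{t''}q\ddot q\le C\int_{t'}^{t''}\Big(q|\dot q|+\frac{q^2}{h(t')^2}\Big).
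\]
The Poincar\'e inequality gives $t''-t'\ge ch(t')$. Since $\dot h=\theta h$, the function $1/h$ decreases by at least a fixed positive amount on each such component. This proves the bound.
\end{proof}
\begin{lemma}\label{lem:out}
As $\e\to0$, the number of shells contained in $\{r\ge r_0\}$ stays bounded. So do the numbers of peaks and photon spheres in $[r_0,R]$, for every $R>r_0$.
\end{lemma}
\begin{proof}
Between any two shells, $w$ has a local minimum with $w\le0$. There, \eqref{vdot2} gives $\sigma(4\sigma-1)\ge0$, that is, $r^2\le3L_0$. Hence every shell which is followed by another one lies in $\{r^2\le3L_0\}$. On a shell contained in $[r_0,\sqrt{3L_0}]$, $w$ is bounded because $P\le1/3$, and so $U_w+|U_t|\le Cw$. Then \eqref{vdot2} gives $-\ddot w\le C(|\dot w|+w)$. Multiplying by $w$ and using the Poincar\'e inequality, we see that the length of this shell is at least $c$. This proves the first claim.

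Suppose the second claim fails along a sequence $\e\to0$. By Lemmas \ref{lem:B} and \ref{lem:small}, $w$ is bounded at $r_0$ and $v$ is bounded everywhere. So a subsequence converges on $[\log r_0,\infty)$ to a solution $(w,x)$ of \eqref{sys} with $x\ge1/9$. The convergence of $w$ is in $C^3_{\rm loc}$, since $F\in C^1$. It is in $C^\infty_{\rm loc}$ on $\{w>0\}$, where the limit is analytic. We may assume that the number of peaks, or of photon spheres, is unbounded in every neighborhood of some point $\bar t$. By Rolle's theorem, the limit function $q$ vanishes at $\bar t$, together with each derivative for which we have locally uniform convergence.

Consider photon spheres. By \eqref{ph}, $w(\bar t)>0$. By analyticity, $v=\sigma-1\le-c$ to the right of $\bar t$ as long as $w>0$. Then $w$ reaches zero at a point where $q_{\rm ph}=\dot q_{\rm ph}=0$. This contradicts \eqref{ph}.

Consider peaks, so that $w(\bar t)\ge0$. If $w(\bar t)>0$, then $\rho$ is a positive constant to the right of $\bar t$ as long as $w>0$, and hence for all $t\ge\bar t$. This contradicts $x\ge1/9$. If $w(\bar t)=0$, we replace $g$ near $0$ by its analytic extension. This does not change $q_{\rm pk}$ in the shells, and gives convergence in $C^2$ near $\bar t$. Thus $q=\dot q=\ddot q=0$ at $\bar t$. Since $\psi_{\rm pk}(t,0)=0$ for all $t$, we get successively $v=\dot v=\ddot v=0$ there. By \eqref{vdot2}, $\dot v=0$ means $\sigma=1/4$, and then $\ddot v=\dot\sigma\ne0$. This is a contradiction.
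\end{proof}
\begin{proof}[Proof of Theorem \ref{th:2}]
We may take $r_0<R$. In the central vacuum, $q_{\rm ph}=1$. By Theorem \ref{th:1}, the region $t\le\tau_0$ thus contains at most $2j$ objects of each kind. By Lemma \ref{lem:out}, the region $r\ge r_0$ contributes $O(1)$. Both are negligible compared with $S_\e$ as $\e\to0$.

Lemmas \ref{lem:main} and \ref{lem:small} now give $N_{\rm sh}/S_\e=\cN(H_*)+\oo$. The left side does not depend on $j$, so the first formula follows from \eqref{he}.

By Lemma \ref{lem:ad}, $1/h_{i_*}=J(\delta)^{1/(2\nu+1)}h_\e^{-1}(1+\oo)$. Hence the same lemmas show that
\[
\limsup_{\e\to0}\left(\Big|\frac{N_{\rm pk}}{S_\e}-\cN(\delta)\Big|+\Big|\frac{N_{\rm ph}}{S_\e}-2\cN(\delta)\Big|\right)\le CJ(\delta)^{\frac1{2\nu+1}},
\]
with $C$ independent of $\delta$. Letting $\delta\to0$ gives the other two formulas.
\end{proof}
\begin{proof}[Proof of Corollary \ref{cor}]
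Part (i) follows from Theorem \ref{th:2} and Appendix \ref{app}. For (ii), take $\e$ small and set $f=0$ beyond an interior point of the $N$-th gap, as is done for $N=1$ in \cite{A1}. Since $f$ vanishes near that radius, the Vlasov equation still holds. We continue the metric as a Schwarzschild metric and choose $E_0$ so that $\mu(\infty)=0$.
\end{proof}

\appendix
\section{Note on the compactness of the support}\label{app}
Let $k<l+3/2$. We check that the argument of Ramming--Rein \cite{RaR} applies for all $L_0\ge0$. Here $\e$ is fixed and the constants may depend on it.

Suppose $z=-\log y$ is positive for all $r$. Since $-z'\ge m/r^2$, we have $z\ge m/r\ge c/r$ for large $r$. Hence $w\ge z/2$ and $\rho\ge cr^{2l}z^{\nu-1}$ there. As $z$ is nonincreasing, $m\ge cr^{2l+3}z^{\nu-1}$, and so $-z'\ge cr^{2l+1}z^{\nu-1}$. Integration gives $z^{2-\nu}\ge cr^{2l+2}$ for large $r$. This contradicts $z\ge c/r$, because $\nu-2<2l+2$.

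Thus $y$ reaches $1$, and there is vacuum from then on. At the outer radius of the support we have $y\le1$, and $y/\sqrt x$ is constant beyond it. By Lemma \ref{lem:B}, $1\le y(\infty)\le3$. Finally, $1+z_c=y(\infty)/\e$.

\end{document}
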